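# RECOGNISING POLYGONAL WORDS IS NP-COMPLETE

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F_n$ be the free group of rank $n\ge2$ with a fixed basis, and let $R_n$ be the corresponding wedge of circles. A finite list $U$ of non-trivial cyclically reduced words is *polygonal* if one can pair the sides of some polygons $P_1,\dots,P_k$ to form a closed surface $S$, and immerse the 1-skeleton of $S$ in $R_n$, so that each $\partial P_i$ reads a non-trivial power of a word in $U$ and $\chi(S)<k$.

Kim and Wilton [9] introduced this notion for single words, and Kim [7] extended it to lists. Their aim was Gromov's question on surface subgroups of hyperbolic groups: if $U$ is polygonal, then the double of $F_n$ along $U$ contains the fundamental group of a closed hyperbolic surface.

The definition bounds neither the number of polygons nor their sizes. Nevertheless, Kim and Oum [8] showed that polygonality is decidable, by reducing it to a linear system with exponentially many unknowns. As far as we know, the complexity of the problem has remained undetermined. We determine it here.

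**Theorem 1.1.** *The problem of deciding, given $n$ and a list $U$ in $F_n$, whether $U$ is polygonal is NP-complete. It remains NP-complete when $U$ is a single diskbusting word, not a proper power, in which every generator occurs at most four times.*

Occurrences of a generator and of its inverse are counted together. A list is *diskbusting* if there is no non-trivial splitting $F_n=A*B$ in which each of its words is conjugate into $A$ or $B$. It is *minimal* if no automorphism of $F_n$ reduces its total cyclically reduced length.

For the words in the second sentence of Theorem 1.1, the double is one-ended and hyperbolic. It therefore always contains a surface subgroup, by a theorem of Wilton [16]. Also, the polynomial-time minimisation algorithm of Roig, Ventura and Weil [12] lets one test quickly whether a list is diskbusting. Theorem 1.1 says that polygonality has no such test unless P = NP. It may be compared with Heuer's theorem [5] that the decision problem for commutator length in free groups is NP-complete.

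Unless P = NP, the rank in Theorem 1.1 must be allowed to vary, and four cannot be replaced by three. This is shown by the next result, in which $W(U)$ denotes the Whitehead graph of $U$. This graph is connected whenever $U$ is diskbusting.

**Theorem 1.2.**

1. *For each fixed $n$, polygonality in $F_n$ is decidable in polynomial time.*
2. *Let $w$ be a cyclically reduced word such that $W(w)$ is connected and every generator occurs at most three times. Then $w$ is polygonal if and only if $W(w)$ has no bridge.*

The main conjecture in the subject is the *tiling conjecture* ([7], [9]), which predicts that every minimal diskbusting list is polygonal. We do not settle it. Kim and Oum [8] proved it in rank two, and also when all generators occur equally often. Le and Tran [11] recently proved it, with computer assistance, for lists of total length at most $2n+4$. The method behind Theorem 1.2 gives a common extension of the last two results.

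**Theorem 1.3.** *Let $U$ be minimal and diskbusting. Suppose that any two vertices of $W(U)$ joined by four edge-disjoint paths have the same degree. Then $U$ is polygonal.*

The hypothesis holds whenever the generators occurring more than three times all occur equally often. This covers the lists in [11]. Indeed, each generator occurs at least twice in a minimal diskbusting list. So if the total length is at most $2n+4$ and two generators occur more than three times, then both occur exactly four times.

We now outline the proof of Theorem 1.1. By the criterion of Kim and Oum, polygonality asks for weights on the cycles of $W(U)$ that satisfy certain matching equations. There are few equations, so any solution can be replaced by one using few cycles. This puts the problem in NP.

For hardness, we show that a single Nielsen automorphism can forbid two chosen edges of a Whitehead graph from lying on a common cycle of positive weight. Problems about paths with forbidden pairs or forbidden transitions are a classical source of NP-hardness ([3], [15]), and our reduction follows that tradition. There is an additional constraint, however: for a single word, the matching equations force all edges to have the same weight. We meet it by reducing from 3-colourability, where the three cyclic shifts of a colouring together use every colour exactly once at every vertex.

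## 2. Preliminaries on Whitehead graphs

Graphs are finite and have no loops, but may have parallel edges. A *cycle* is a connected subgraph in which each vertex has degree two. A cycle with two edges is a *bigon*, and any other cycle is *long*. We write $\delta(v)$ for the set of edges at a vertex $v$, and $\delta(S)$ for the set of edges with exactly one end in a set $S$ of vertices. The maximal number of edge-disjoint paths from $u$ to $v$ is denoted by $\lambda(u,v)$.

The *Whitehead graph* $W(U)$ has the generators and their inverses as its vertices. For each word $z_1\cdots z_l$ in $U$ and each $i$ modulo $l$, it has an edge $e_i$ joining $z_i$ to $z_{i+1}^{-1}$. So the number of edges is the total length of $U$, and the degree of a generator is its number of occurrences. The rules
$$\sigma_{z_i}(e_i)=e_{i-1},\qquad \sigma_{z_i^{-1}}(e_{i-1})=e_i$$
define bijections $\sigma_v\colon\delta(v)\to\delta(v^{-1})$, with $\sigma_{v^{-1}}=\sigma_v^{-1}$.

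A *weighting* of a graph is a function $\omega$ from its set of cycles to $[0,\infty)$. For distinct edges $e$ and $f$, let $\omega(e,f)$ be the total weight of the cycles containing both. A weighting of $W(U)$ is *balanced* if
$$\omega(e,f)=\omega(\sigma_v(e),\sigma_v(f))\tag{1}$$
for every vertex $v$ and all distinct $e,f\in\delta(v)$.

We use the following known results. The first is Lemma 10 of [8].

**Theorem 2.1.** *A list $U$ is polygonal if and only if $W(U)$ has a balanced integer-valued weighting that is positive on some long cycle.*

The second goes back to Whitehead. See [14], and see [8] or Section 2 of [11] for the formulation of part 2.

**Theorem 2.2.**

1. *If $W(U)$ is connected and has no cut vertex, then $U$ is diskbusting.*
2. *If $U$ is minimal and diskbusting, then $W(U)$ is connected and $\lambda(v,v^{-1})=\deg v$ for each vertex $v$.*

The next lemma is the standard passage from real to integer solutions of gluing equations. It is used in the same way by Bowen [1] and by Lackenby ([10], Section 5).

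**Lemma 2.3.** *A list $U$ is polygonal if and only if $W(U)$ has a balanced weighting satisfying*
$$\sum_{C\text{ long}}\omega(C)=1.\tag{2}$$

*Proof.* A weighting as in Theorem 2.1 can be rescaled to satisfy (2). Conversely, the conditions $\omega\ge0$, (1) and (2) define a rational polyhedron. If this is non-empty, it contains a rational point. Clear denominators and apply Theorem 2.1. $\square$

## 3. The upper bounds

Let $\ell$ be the total length of $U$. Each vertex of $W(U)$ has degree at most $\ell$, and the degrees sum to $2\ell$. So (1) and (2) comprise at most $\ell^2+1$ equations. Their coefficients lie in $\{-1,0,1\}$.

**Proposition 3.1.** *Polygonality is in NP.*

*Proof.* A feasible system of $q$ linear equations in non-negative unknowns has a solution with at most $q$ non-zero coordinates, by Carathéodory's theorem. Hence, by Lemma 2.3, $U$ is polygonal if and only if (1) and (2) have a non-negative solution supported on at most $\ell^2+1$ cycles.

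The certificate is this set of cycles, each given by its edges. The verifier checks that they are cycles of $W(U)$, and then tests the restricted system for a non-negative solution. This is a linear program of polynomial size, so it can be solved in polynomial time [6]. $\square$

When $n$ is fixed, a cycle has at most $2n$ edges, and so there are at most $(\ell+1)^{2n}$ cycles. The whole linear program can then be written down and solved in polynomial time. This proves part 1 of Theorem 1.2.

## 4. The lower bound

Deciding whether a simple graph is 3-colourable is NP-complete [4]. Fix such a graph $H$, with vertices $1,\dots,m$, and set $L=4m$. We will construct a word $w$ that is polygonal exactly when $H$ is 3-colourable.

We begin with an auxiliary graph $B$. Take generators $s_1,\dots,s_L,r_1,\dots,r_L$. Extend the indices to $\mathbb Z/2L$ by setting $s_{j+L}=s_j^{-1}$ and $r_{j+L}=r_j^{-1}$. These $4L$ letters are the vertices of $B$. For $j\in\mathbb Z/2L$, define
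$$\big(v(j,1),v(j,2),v(j,3)\big)=\begin{cases}(s_j,s_j,r_j)&\text{if $j$ is odd,}\\(r_j,s_j,s_j)&\text{if $j$ is even.}\end{cases}$$
As $L$ is even, $v(j+L,a)=v(j,a)^{-1}$.

For each $j\in\mathbb Z/2L$ and $a\in\{1,2,3\}$, the graph $B$ has an edge $e(j,a)$ joining $v(j-1,a)$ to $v(j,a)$. The three edges with a given $j$ form *layer* $j$. Thus $B$ consists of the cycle $s_1s_2\cdots s_{2L}$ together with the paths $s_{j-1}r_js_{j+1}$. In particular, it is connected and has no cut vertex. Let $\tau$ be the automorphism of $B$ given by $e(j,a)\mapsto e(j+L,a)$.

A *conflict* is a pair of edges of one of the following kinds:

1. two distinct edges in the same layer;
2. the edges $e(4i,a)$ and $e(4k,a)$, where $ik$ is an edge of $H$ and $a\in\{1,2,3\}$.

A cycle of $B$ is *admissible* if it does not contain both edges of any conflict.

**Lemma 4.1.** *If $B$ has an admissible cycle, then $H$ is 3-colourable. If $H$ is 3-colourable, then the edges of $B$ can be partitioned into three admissible cycles, each invariant under $\tau$.*

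*Proof.* The edges at $s_j$ and $r_j$ lie in layers $j$ and $j+1$. An admissible cycle through one of these vertices must therefore use one edge from each of the two layers. It follows that the cycle has exactly one edge in every layer. Let $e(4i,c(i))$ be its edge in layer $4i$. The conflicts of the second kind show that $c$ is a proper colouring of $H$.

Conversely, let $c$ be a proper colouring with values in $\{1,2,3\}$. Let $\theta_j$ be the transposition $(1\,2)$ for odd $j$, and $(2\,3)$ for even $j$. Then $v(j,\theta_j(a))=v(j,a)$. Every permutation of $\{1,2,3\}$ is the product of a subsequence of any four consecutive $\theta_j$. So we may choose permutations $\pi_j$, for $j\in\mathbb Z/L$, such that
$$\pi_{j+1}\in\{\pi_j,\theta_j\pi_j\},\qquad \pi_{4i}(b)\equiv c(i)+b \pmod 3 .$$

For $b\in\{1,2,3\}$, let $C_b$ consist of the edges $e(j,\pi_j(b))$, where $j$ runs over $\mathbb Z/2L$. Consecutive edges meet, and exactly one of $s_j$ and $r_j$ is visited for each $j$. Hence $C_b$ is a cycle. It is invariant under $\tau$, and it is admissible because $c+b$ is a proper colouring. Since each $\pi_j$ is a permutation, the three cycles partition the edges of $B$. $\square$

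Next, we realise a subdivision of $B$ as the Whitehead graph of a single word.

For each conflict $\kappa$, take two new generators $x_\kappa$ and $y_\kappa$. Assign $x_\kappa$ to one edge of $\kappa$, and $y_\kappa$ to the other. For an edge $e$ of $B$, let $Q(e)$ be the product, in any order, of the squares of the generators assigned to $e$. Form the $N=3L$ words
$$v(j-1,a)\;Q(e(j,a))\;v(j,a)^{-1}\;Q(e(j+L,a)),\qquad 1\le j\le L,\quad a\in\{1,2,3\},$$
and list them as $u_1,\dots,u_N$. Take further generators $t_2,\dots,t_N$, and set
$$w_0=u_1\,(t_2u_2t_2^{-1})\,(t_3u_3t_3^{-1})\cdots(t_Nu_Nt_N^{-1}).$$
This is a cyclically reduced word in the free group $F$ on all the generators introduced so far.

**Lemma 4.2.** *The graph $W(w_0)$ is a subdivision of $B$. Each $x_\kappa$ and $y_\kappa$ lies in the interior of the edge to which it was assigned. At each vertex $v$ of $B$, the bijection $\sigma_v$ is induced by $\tau$.*

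*Proof.* The two-letter word $v(j-1,a)\,v(j,a)^{-1}$ contributes the edges $e(j,a)$ and $e(j+L,a)$, and the bijections at its letters interchange these edges. So the list of all these two-letter words has Whitehead graph $B$, with bijections induced by $\tau$.

Inserting the square of a new generator $g$ between cyclically consecutive letters $p$ and $q$ replaces an edge from $p$ to $q^{-1}$ by the path $p,g^{-1},g,q^{-1}$. The conclusions of the lemma therefore hold for the list $u_1,\dots,u_N$.

Call the edge arising from the last and first letters of $u_k$ its *closing edge*. Passing from the list to $w_0$ subdivides the closing edge of $u_k$ by the vertex $t_k$, for $k\ge2$. It subdivides the closing edge of $u_1$ by $t_2^{-1},\dots,t_N^{-1}$. Nothing else changes. $\square$

Let $\psi$ be the automorphism of $F$ that sends each $y_\kappa$ to $y_\kappa x_\kappa$ and fixes the other generators. Define
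$$w=\psi(w_0).$$
The generators $x_\kappa$ and $y_\kappa$ occur in $w_0$ with positive exponents only. So no cancellation takes place, and $w$ is cyclically reduced. It can be written down in time polynomial in $m$.

We check that $w$ has the form required in Theorem 1.1. The generators $s_j$ and $x_\kappa$ occur four times, and all the others occur twice. The letter $t_2^{-1}$ appears exactly once, so $w$ is not a proper power. By Lemma 4.2, $W(w_0)$ is connected and has no cut vertex. Hence $w_0$ is diskbusting, by Theorem 2.2, and so is its automorphic image $w$.

We now describe $W(w)$. Each of the two occurrences of $y_\kappa$ in $w_0$ is followed cyclically by some letter $q$. It gives an edge from $y_\kappa$ to $q^{-1}$, and these are the only edges at $y_\kappa$. In $w$, the subword $y_\kappa q$ has become $y_\kappa x_\kappa q$. So $W(w)$ is obtained from $W(w_0)$ by making two changes for each $\kappa$:

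1. The two edges at $y_\kappa$ are detached from it and attached to $x_\kappa$. We call them the *moved* edges at $x_\kappa$.
2. Two parallel edges are added between $y_\kappa$ and $x_\kappa^{-1}$. They form a bigon $D_\kappa$.

The edges already at $x_\kappa$ or $x_\kappa^{-1}$ in $W(w_0)$ are the *old* edges at those vertices. The bijection $\sigma_{x_\kappa}$ takes the old edges at $x_\kappa$ to the old edges at $x_\kappa^{-1}$, and it takes the moved edges to the edges of $D_\kappa$. The bijections at the vertices of $B$ are unchanged.

**Lemma 4.3.** *If $w$ is polygonal, then $H$ is 3-colourable.*

*Proof.* Let $\omega$ be a balanced weighting of $W(w)$, and let $C$ be a long cycle with $\omega(C)>0$.

The only edges at $y_\kappa$ are those of $D_\kappa$. So the only cycle containing an edge of $D_\kappa$ is $D_\kappa$ itself. In particular, $C$ contains no such edge. Moreover, no cycle contains both an old edge at $x_\kappa^{-1}$ and an edge of $D_\kappa$. By (1), no cycle of positive weight contains both an old edge and a moved edge at $x_\kappa$.

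Thus, if $C$ passes through $x_\kappa$, it uses either the two old edges or the two moved edges there. Returning the moved edges to their original positions therefore turns $C$ into a cycle of $W(w_0)$. For each $\kappa$, this cycle passes through at most one of $x_\kappa$ and $y_\kappa$. By Lemma 4.2, it is the subdivision of an admissible cycle of $B$. Now apply Lemma 4.1. $\square$

**Lemma 4.4.** *If $H$ is 3-colourable, then $w$ is polygonal.*

*Proof.* Take the cycles $C_1,C_2,C_3$ of Lemma 4.1, and view them in $W(w_0)$. None passes through both $x_\kappa$ and $y_\kappa$, so each remains a cycle in $W(w)$. Give weight 1 to these three long cycles and to every $D_\kappa$, and weight 0 to all other cycles. Each edge of $W(w)$ then lies on exactly one cycle of weight 1.

We verify (1). At any vertex of degree two, the only pair of edges has weight 1, so (1) holds there. At $s_j$, it holds because each $C_b$ is invariant under $\tau$. At $x_\kappa$, the old pair and the moved pair have weight 1, and the other four pairs have weight 0. At $x_\kappa^{-1}$, the old pair and the pair forming $D_\kappa$ have weight 1, and the other four have weight 0. These values correspond under $\sigma_{x_\kappa}$. So $w$ is polygonal, by Theorem 2.1. $\square$

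Lemmas 4.3 and 4.4, together with Proposition 3.1, prove Theorem 1.1. $\square$

## 5. Comments on the tiling conjecture

In this section, we prove Theorem 1.3 and part 2 of Theorem 1.2. Kim and Oum [8] treated regular Whitehead graphs using symmetric differences of perfect matchings. We follow their idea, with $T$-joins in place of matchings, and then glue along small cuts.

For a set $T$ of vertices of a graph, a *$T$-join* is a set of edges having odd degree at the vertices of $T$ and even degree elsewhere. We need the following form of a theorem of Edmonds and Johnson [2] (see Chapter 29 of [13]).

**Theorem 5.1.** *A vector $p\in[0,1]^{E(G)}$ is a convex combination of indicator vectors of $T$-joins if and only if*
$$\sum_{e\in\delta(S)\setminus A}p_e+\sum_{e\in A}(1-p_e)\ge1\tag{3}$$
*whenever $S\subseteq V(G)$, $A\subseteq\delta(S)$ and $|S\cap T|+|A|$ is odd.*

Call a weighting *even* if $\omega(e,f)=1/(\deg v-1)$ for every vertex $v$ and all distinct $e,f\in\delta(v)$.

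**Proposition 5.2.** *Let $G$ be a connected graph with at least two vertices and no bridge. Let $T$ be its set of vertices of degree at least four. Suppose that*

1. *$T$ is partitioned into pairs $\{v,\bar v\}$ with $\lambda(v,\bar v)=\deg v=\deg\bar v$;*
2. *if $\lambda(u,v)\ge4$, then $\deg u=\deg v$.*

*Then $G$ has an even weighting.*

*Proof.* We use induction on $|T|$.

Suppose first that all vertices of $T$ have the same degree $d$. If $T$ is empty, take $d=4$. We claim that the constant vector $p=1/d$ satisfies (3).

- If $A$ is empty, then $|S\cap T|$ is odd. So $S$ separates some pair $\{v,\bar v\}$, and $|\delta(S)|\ge d$.
- If $|A|=1$, then $|\delta(S)|\ge2$, because there is no bridge. The left side of (3) is at least $1/d+(1-1/d)$.
- If $|A|\ge2$, the left side is at least $2(1-1/d)\ge1$.

Hence there is a random $T$-join $J$ containing each edge with probability $1/d$. At a vertex of $T$, the degree of $J$ is odd and has mean 1. So it equals 1 almost surely.

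Let $J'$ be an independent copy of $J$, and let $Z$ be the symmetric difference of $J$ and $J'$. All degrees in $Z$ are even. They are at most two on $T$ and at most three elsewhere. So $Z$ is a union of vertex-disjoint cycles. Each edge lies in $Z$ with probability
$$c=2(d-1)/d^2 .$$

Consider two distinct edges at a vertex $v$. If $v\in T$, both lie in $Z$ with probability $2/d^2=c/(d-1)$. If $v$ has degree two, the probability is $c$. If $v$ has degree three, any two of the three pair probabilities at $v$ sum to $c$, so each equals $c/2$. Therefore
$$\omega(C)=c^{-1}\,\mathbb P(C\text{ is a component of }Z)$$
is an even weighting.

Now suppose that $u,v\in T$ have different degrees. By hypothesis 2 and Menger's theorem, a minimum edge cut $\delta(S_1)=\delta(S_2)$ separating them has size $k\in\{2,3\}$. Here $S_1$ and $S_2$ partition $V(G)$. Both induce connected subgraphs, since the cut is minimum and $G$ is connected. By hypothesis 1, the cut separates none of the pairs in $T$.

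Form $G_i$ by retaining $S_i$ and contracting the other side to a vertex $z_i$, discarding loops. Then $G_i$ is connected and bridgeless, and $z_i$ has degree $k$. Contraction does not decrease $\lambda$ between vertices of $S_i$. Nor does it increase it here. For at most one member of a family of edge-disjoint paths can pass through $z_i$, and that path can be rerouted through the contracted side. So $G_i$ satisfies both hypotheses, and has fewer vertices of degree at least four. By induction, it has an even weighting $\omega_i$.

Keep the weights of the cycles that avoid $z_1$ and $z_2$. If cycles $C_1$ and $C_2$ pass through $z_1$ and $z_2$ along the same pair of cut edges, they splice to form a cycle of $G$. Give it weight $(k-1)\,\omega_1(C_1)\,\omega_2(C_2)$. Each pair of cut edges has total weight $1/(k-1)$ on either side. So, for each $C_i$, the cycles built from it have total weight $\omega_i(C_i)$. The weight of each pair of edges at a vertex of $S_i$ is therefore unchanged, and we obtain an even weighting of $G$. $\square$

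**Lemma 5.3.** *If $W(U)$ is connected and has an even weighting, then $U$ is polygonal.*

*Proof.* The weighting is balanced because $\deg v=\deg v^{-1}$. Since $W(U)$ is connected and has at least four vertices, some vertex has two edges leading to different neighbours. This pair has positive weight, and any cycle containing it is long. Rescale and apply Lemma 2.3. $\square$

*Proof of Theorem 1.2, part 2.* If $W(w)$ has no bridge, apply Proposition 5.2 with $T$ empty, and then Lemma 5.3.

Conversely, suppose that $w$ is polygonal, and take a non-zero balanced weighting. Summing (1) over $f$ shows that the cycles through $e$ have the same total weight as those through $\sigma_v(e)$. Since there is only one word, this total is the same for all edges. It is therefore positive. So every edge lies on a cycle. $\square$

*Proof of Theorem 1.3.* By Theorem 2.2, $W(U)$ is connected and $\lambda(v,v^{-1})=\deg v$ for all $v$.

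Suppose that an edge $e$ were a bridge, and let $v$ be either of its ends. One of the $\deg v$ edge-disjoint paths from $v$ to $v^{-1}$ starts along $e$. So $e$ separates $v$ from $v^{-1}$, which forces $\deg v=1$. Both ends of $e$ would then have degree one, which is impossible in a connected graph with at least four vertices.

Thus Proposition 5.2 applies, with $\bar v=v^{-1}$, and Lemma 5.3 completes the proof. $\square$

## References

1. L. Bowen, *Free groups in lattices*, Geom. Topol. 13 (2009) 3021–3054.
2. J. Edmonds, E. Johnson, *Matching, Euler tours and the Chinese postman*, Math. Programming 5 (1973) 88–124.
3. H. Gabow, S. Maheshwari, L. Osterweil, *On two problems in the generation of program test paths*, IEEE Trans. Software Eng. SE-2 (1976) 227–231.
4. M. Garey, D. Johnson, L. Stockmeyer, *Some simplified NP-complete graph problems*, Theoret. Comput. Sci. 1 (1976) 237–267.
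5. N. Heuer, *Computing commutator length is hard*, arXiv:2001.10230.
6. L. Khachiyan, *A polynomial algorithm in linear programming*, Dokl. Akad. Nauk SSSR 244 (1979) 1093–1096.
7. S. Kim, *Geometricity and polygonality in free groups*, Internat. J. Algebra Comput. 21 (2011) 235–256.
8. S. Kim, S. Oum, *Hyperbolic surface subgroups of one-ended doubles of free groups*, J. Topol. 7 (2014) 927–947.
9. S. Kim, H. Wilton, *Polygonal words in free groups*, Q. J. Math. 63 (2012) 399–421.
10. M. Lackenby, *Surface subgroups of Kleinian groups with torsion*, Invent. Math. 179 (2010) 175–190.
11. Le Xuan Hoang, Tran Nguyen Nam Hung, *Surface subgroups of Baumslag doubles along short words*, arXiv:2609.21191.
12. A. Roig, E. Ventura, P. Weil, *On the complexity of the Whitehead minimization problem*, Internat. J. Algebra Comput. 17 (2007) 1611–1634.
13. A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer (2003).
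14. J. Stallings, *Whitehead graphs on handlebodies*, in Geometric Group Theory Down Under, de Gruyter (1999) 317–330.
15. S. Szeider, *Finding paths in graphs avoiding forbidden transitions*, Discrete Appl. Math. 126 (2003) 261–273.
16. H. Wilton, *Essential surfaces in graph pairs*, J. Amer. Math. Soc. 31 (2018) 893–919.
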